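# The cone of Brill–Noether divisors on the moduli space of pointed curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\overline{\mathcal M}_{g,n}$ be the moduli stack of stable $n$-pointed complex curves of genus $g\ge3$. For $n=0$, all Brill–Noether divisors lie on one ray [EH2]. For $n=1$, Eisenbud and Harris showed that each is a nonnegative combination of the Brill–Noether class and the Weierstrass divisor [EH3], and Farkas and Tarasca found the coefficients [FT]. For any $n\ge1$, Logan proved that these divisors span a space of dimension $1+n+\binom n2$, generated by pullbacks from $\overline{\mathcal M}_{g,2}$ when $n>2$ [L].

Logan's theorem gives neither the classes of the divisors nor the cone they generate. For $n\ge2$ only special classes seem to be known, such as the theta pullbacks of [Mü]; see [B] for a related two-pointed divisor. Here we compute all the classes and determine the cone for $n=2$. We also show that the natural extension of the Eisenbud–Harris theorem holds exactly when $n\le2$.

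**Definition.** Let $n,r\ge1$, and let $\alpha^i=(\alpha^i_0\le\dots\le\alpha^i_r)$, for $1\le i\le n$, be ramification sequences with
$$\rho=g-(r+1)(g-d+r)-\sum_{i,j}\alpha^i_j=-1.$$
Consider the locus in $\mathcal M_{g,n}$ of curves having a $g^r_d$ with ramification at least $\alpha^i$ at each $p_i$. The *Brill–Noether divisor* of these data is $D=\sum m_Z\overline Z$. Here $Z$ runs over the divisorial components of the locus, and $m_Z$ is the number of such series on a general member of $Z$. (We will see that $m_Z$ is finite.)

Put $b=g+1$. We write $\delta_{h;S}=\delta_{g-h;S^c}$ for the usual boundary classes and set $\delta_{0;\{i\}}=-\psi_i$. In the sums below each of these classes occurs once. For $v\in\mathbf R^n$ with $\sum v_i=b$, put $v_S=\sum_{i\in S}v_i$ and
$$BN=(g+3)\lambda-\frac{g+1}6\delta_0-\sum h(g-h)\delta_{h;S},\qquad W(v)=-\lambda-\sum\binom{v_S-h}2\delta_{h;S}.$$

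**Definition.** A *Weierstrass vector* is a vector $v\in\mathbf Z^n$ with sum $b$ and exactly one positive entry.

For such $v$, with $v_i>0$, the class $W(v)$ is the pullback of the Weierstrass divisor [Cuk] under the map attaching a fixed curve of genus $-v_j$ at each $p_j$, $j\ne i$. It is itself the class of a Brill–Noether divisor (Proposition 3.4).

**Theorem 1.1.** *Let $g\ge3$.*

*(a) On $\overline{\mathcal M}_{g,2}$, the cone generated by $BN$ and all Brill–Noether divisors is generated by*
$$BN,\qquad W(g+1+m,-m),\qquad W(-m,g+1+m)\qquad(m=0,1,2,\dots),$$
*and each of these classes spans an extremal ray of it.*

*(b) For every $n\ge3$, some Brill–Noether divisor on $\overline{\mathcal M}_{g,n}$ is not a nonnegative combination of $BN$ and the classes $W(v)$ of Weierstrass vectors.*

When $g+1$ is composite, $BN$ is a positive multiple of a Brill–Noether divisor, so (a) describes the cone of Brill–Noether divisors itself.

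The formula for the classes needs some notation. If $\phi$ is a polynomial of degree at most $2$ on the hyperplane $\sum v_i=b$, let $G\mapsto\phi[G]$ be the unique linear function of symmetric $n\times n$ matrices with $\phi[vv^T]=\phi(v)$. It is obtained by the substitutions
$$v_iv_j\mapsto G_{ij},\qquad v_i\mapsto\frac1b\sum_jG_{ij},\qquad 1\mapsto\frac1{b^2}\sum_{i,j}G_{ij}.$$
In particular, this defines a class $W[G]$.

Let $N=r+1$, and let $s_\kappa(x_1,\dots,x_N)$ be the character of $GL_N$ of highest weight $\kappa$. Put $f_i=s_{(-\alpha^i_0,\dots,-\alpha^i_r)}$, $F=\prod f_i$ and $\sigma=x_1+\dots+x_N$. With $\partial_k=x_k\,\partial/\partial x_k$, define
$$f*f'=\sum_{k<l}x_kx_l(\partial_kf-\partial_lf)(\partial_kf'-\partial_lf').$$
Let $\langle f\rangle$ be the coefficient of $(x_1\cdots x_N)^{g-d+r}$ in $f\prod_{k<l}(1-x_l/x_k)$, that is, the multiplicity of $\det^{g-d+r}$ in $f$.

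**Theorem 1.2.** *For all $g\ge3$ and $n\ge1$, the class of $D$ is $\mu\,BN+W[G]$, where*
$$\mu=\frac6{g+1}\big\langle s_{(2,2)}\,\sigma^{g-3}F\big\rangle,$$
$$G_{ij}=\Big\langle (f_i*f_j)\,\sigma^{g-1}\frac F{f_if_j}\Big\rangle\quad(i\ne j),\qquad \sum_jG_{ij}=-(g+1)\Big\langle (f_i*\sigma)\,\sigma^{g-2}\frac F{f_i}\Big\rangle.$$
*The pair $(\mu,G)$ is determined by the class. Moreover $\mu\ge0$, and $G$ is positive semidefinite.*

**Corollary 1.3.** *For every $n$, each Weierstrass vector $v$ gives an extremal ray of the cone generated by $BN$ and the Brill–Noether divisors. If no $v_i$ is zero, then $W(v)$ is not a nonnegative combination of pullbacks of Brill–Noether divisors from fewer points.*

So Logan's theorem has no version with nonnegative coefficients, and the cone is not polyhedral for $n\ge2$. (For the whole pseudoeffective cone, non-polyhedrality is a theorem of Mullane [Mul].) We do not determine the cone exactly for $n\ge3$. Our results concern $D$ as a whole, and we do not compute its separate components if it is reducible.

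The proofs use Logan's theorem and the Eisenbud–Harris method of degenerating to curves with elliptic and genus-2 components. The main new step is to express $G$ as the Gram matrix of certain Hermitian operators.

## 2. The Operators

Let $V=\mathbf C^N$, and write $V_\kappa$ for the irreducible representation of $GL_N$ of highest weight $\kappa$. Given finitely many irreducible representations $U_u$, put
$$H=\Big(\bigotimes_uU_u\otimes V^{\otimes3}\Big)^{SL_N},$$
with the Hermitian product induced by $U(N)$-invariant products on the factors. For $x\in\{1,2,3\}$, let $\Omega_u^x$ be the self-adjoint operator $\sum e_{kl}\otimes e_{lk}$, acting on $U_u$ and the $x$th copy of $V$. Let $s_{xy}$ exchange two copies of $V$.

These are the usual operators of the Gaudin model and the degenerate affine Hecke algebra [AS, MTV]. For $x\ne y$ and $u\ne u'$ they satisfy
$$[\Omega_u^x,\Omega_{u'}^y]=0,\qquad[\Omega_u^x,\Omega_u^y]=s_{xy}(\Omega_u^x-\Omega_u^y).$$
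Also, $\sum_u\Omega_u^x+\sum_{y\ne x}s_{xy}$ acts on $H$ as a scalar independent of $x$.

Let $\zeta=e^{2\pi i/3}$ and $s=s_{23}$. Let $\gamma$ be the 3-cycle with $\gamma\Omega_u^x\gamma^{-1}=\Omega_u^{x+1}$, and let $H_j$ be its $\zeta^j$-eigenspace. The operator
$$R_u=\Omega_u^1+\zeta\Omega_u^2+\zeta^2\Omega_u^3$$
maps $H_j$ to $H_{j-1}$ and satisfies $sR_us=R_u^*$, while $s$ maps $H_j$ to $H_{-j}$.

**Definition.** Put $K=H_2$, and let $Y_u$ be the self-adjoint operator $sR_u$ on $K$. For a set $S$ of indices put $Y_S=\sum_{u\in S}Y_u$. On $H$, put $\Delta_u=\Omega_u^1-\Omega_u^2$.

The dimension of $K$ is the multiplicity in $H$ of the two-dimensional irreducible representation of $\mathfrak S_3$. Traces are taken on $K$ unless marked otherwise.

**Lemma 2.1.** *We have $\sum_uY_u=3$. For any real numbers $z_u$,*
$$\Big(\sum z_uY_u\Big)^2-3\sum z_u^2Y_u\quad\text{is positive semidefinite},\tag{1}$$
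$$\operatorname{tr}\Big(\big(\textstyle\sum z_uY_u\big)^2-2\sum z_u^2Y_u\Big)=\tfrac12\operatorname{tr}_H\big(\textstyle\sum z_u\Delta_u\big)^2.\tag{2}$$

*Proof.* We have $\sum R_u=s_{23}+\zeta s_{13}+\zeta^2s_{12}=s(1+\zeta\gamma+\zeta^2\gamma^2)$, which is $3s$ on $K$. This is the first claim.

Next, $[R_u,R_u^*]$ is the sum of the three $\gamma$-conjugates of
$$(\zeta^2-\zeta)[\Omega_u^2,\Omega_u^3]=sR_u^*-sR_u.$$
Since $sR_u^*$ maps $K$ to $H_0$, its conjugates cancel on $K$. Thus $[R_u,R_u^*]=-3Y_u$ on $K$. For $u\ne u'$, the commutator $[R_u,R_{u'}^*]=\sum_x[\Omega_u^x,\Omega_{u'}^x]$ is antisymmetric in $u,u'$.

Put $R=\sum z_uR_u$. On $K$ we have $R^*R=(\sum z_uY_u)^2$, so the operator in (1) is $RR^*|_K$. This proves (1).

The squared Hilbert–Schmidt norm of $R$ on $H_2$ is $\operatorname{tr}(\sum z_uY_u)^2$. On $H_0$ it is $\operatorname{tr}(RR^*|_K)$, and conjugation by $s$ gives the same value on $H_1$. So $\operatorname{tr}_HRR^*$ is three times the left side of (2). Expanding $R$ and using the symmetry under $\mathfrak S_3$, we find that it is also three times the right side. ∎

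Decompose $\bigotimes_{u\in S}U_u$ into irreducibles $V_\kappa$. This splits $H$, compatibly with $Y_S$, into copies of the spaces
$$M_{\kappa'/\kappa}=\operatorname{Hom}_{GL_N}(V_{\kappa'},V_\kappa\otimes V^{\otimes3}),$$
where $\kappa'/\kappa$ is a skew diagram with three boxes. The *content* of a box is its column index minus its row index. For a domino, let $c$ be the content of its left or top box.

**Lemma 2.2.** *The eigenvalues of $Y_S$ contributed by $M_{\kappa'/\kappa}$ are as follows.*

| Shape | Eigenvalues |
|---|---|
| a row or a column | none |
| $(2,1)$ | $0$ |
| $(2,2)/(1)$ | $3$ |
| a domino and an isolated box of content $c'$ | $k+1$, where $k=c'-c$ if the domino is horizontal and $k=c-c'$ if it is vertical |
| isolated boxes of contents $c_1,c_2,c_3$ | $y$ and $3-y$, where $y^2-3y+3=\frac12\sum_{i<j}(c_i-c_j)^2$ |

*In particular, the nonintegral eigenvalues come in pairs $y,3-y$ and lie outside $[-1,4]$.*

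*Proof.* The space $M_{\kappa'/\kappa}$ is the space $H$ for the two representations $V_\kappa$ and $V_{\kappa'}^*$. Their operators are $Y=Y_S$ and $3-Y$. As a skew Specht module, it has $\dim K=0,1,1,1,2$ in the five cases.

Write $A^x$ for the operators $\Omega^x$ of $V_\kappa$. The Jucys–Murphy elements $A^1$, $A^2+s_{12}$, $A^3+s_{13}+s_{23}$ are diagonal in the basis of standard tableaux. Their eigenvalues are the contents $t_1,t_2,t_3$ of the boxes numbered $1,2,3$.

As $A^1-A^2$ anticommutes with $s_{12}$, its square has eigenvalues $(t_2-t_1)^2-1$. Likewise, for $V_{\kappa'}^*$, the square of $\Omega^2-\Omega^3$ has eigenvalues $(t_3-t_2)^2-1$. Summing over tableaux and using (2) gives
$$\operatorname{tr}(Y^2-2Y)=\tfrac12\sum\big((t_2-t_1)^2-1\big),\qquad\operatorname{tr}(Y^2-4Y+3)=\tfrac12\sum\big((t_3-t_2)^2-1\big).$$
For the two bent shapes, the right sides are $(0,3)$ and $(3,0)$. For a domino and a box they are $k^2-1$ and $(k-1)^2-1$. For three isolated boxes both are $\sum_{i<j}(c_i-c_j)^2-3$. Solving gives the table.

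In the last case the contents differ by at least $2$, so $y^2-3y+3\ge12$. ∎

From now on we use the representations attached to $D$. These are $U_i=V_{(-\alpha^i_0,\dots,-\alpha^i_r)}$ for $1\le i\le n$, together with $g-2$ copies of $V$, indexed by a set $T$. There are then $b$ copies of $V$ in all, and $\mathfrak S_b$ acts on $H$. Let $\nu$ be the multiplicity in $H$ of the representation $(2,2)$ of $\mathfrak S_4$. Define
$$\mu=\frac{6\nu}b,\qquad G_{ij}=\operatorname{tr}(Y_iY_j),\qquad E=\frac{Y_1+\dots+Y_n}b=\frac{3-Y_T}b.$$
Clearly $\mu\ge0$ and $G$ is positive semidefinite.

**Lemma 2.3.** *These $\mu$ and $G$ are given by the formulas in Theorem 1.2. Furthermore $-1\le E\le1$, and*
$$v_i[G]=\operatorname{tr}(Y_iE)=\operatorname{tr}Y_i,\qquad 1[G]=\operatorname{tr}E^2=\operatorname{tr}E=\dim K-\tfrac23(g-2)\mu.\tag{3}$$

*Proof.* Put $\Delta_*=s_{13}-s_{23}$, the analogue of $\Delta_u$ for the third distinguished copy of $V$. Then $\Delta_*+\sum_u\Delta_u=0$. Polarizing (2) and using $\sum Y_u=3$, we obtain
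$$\operatorname{tr}(Y_uY_{u'})=\tfrac12\operatorname{tr}_H(\Delta_u\Delta_{u'})\quad(u\ne u'),\qquad\operatorname{tr}Y_u=-\tfrac12\operatorname{tr}_H(\Delta_u\Delta_*).\tag{4}$$
By symmetry under $\mathfrak S_b$, this gives $\operatorname{tr}(Y_iY_a)=-\operatorname{tr}Y_i$ for $a\in T$. Hence $\operatorname{tr}(Y_iE)=\operatorname{tr}Y_i$, and summing over $i$ gives $\operatorname{tr}E^2=\operatorname{tr}E$.

For $a\in T$, apply Lemma 2.2 with $\kappa=(1)$. It shows that $Y_a$ has the eigenvalue $3$ with multiplicity $\nu$, and that its other eigenvalues are $-1$. Thus $1-E=\frac1b\sum_{a\in T}(1+Y_a)$ is positive semidefinite, with trace $4(g-2)\nu/b$. This proves (3) and $E\le1$.

For $S=T$, each $\kappa'$ is a partition of $b$, so its contents differ by at most $b-1$. Lemma 2.2 then gives $Y_T\le b+1$, and hence $E\ge-1$.

The formula for $\mu$ is Schur–Weyl duality. For the others, let $a_0$ be the Vandermonde determinant in the $x_k$, and put
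$$\mathcal Df=a_0^{-1}\sum_{k<l}x_kx_l\big((\partial_k-\partial_l)^2-1\big)(a_0f).$$
By Weyl's character formula, $\mathcal Ds_\kappa=\sum((c-c')^2-1)s_{\kappa'}$, summed over the ways of adding two nonadjacent boxes to $\kappa$, with contents $c,c'$.

Split the tensor factors other than the first two distinguished copies of $V$ into two sets $S,S'$, with product characters $f_S,f_{S'}$. The eigenvalues of $(A^1-A^2)^2$ found above give
$$\tfrac12\operatorname{tr}_H\Big(\sum_{u\in S}\Delta_u\Big)^2=\langle\mathcal D(f_S)\,f_{S'}\rangle.$$
Since $\mathcal D1=0$, we have $\mathcal D(ff')-f\mathcal Df'-f'\mathcal Df=2f*f'$. Taking $S$ with one and two elements and applying (4) gives the remaining formulas. ∎

## 3. The Classes

We recall the facts about limit linear series that we need. The *adjusted Brill–Noether number* of an aspect is computed from its actual ramification at its nodes and marked points.

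1. On a curve of compact type, $\rho$ is at least the sum of the adjusted numbers of the aspects of any limit series with ramification at least $\alpha^i$ at $p_i$. Equality forces the series to be refined, with exactly that ramification. Adjusted numbers are nonnegative on any pointed $\mathbf P^1$, and on a general pointed curve of any genus [EH1; EH2, Thm. 1.1].

2. Over a versal deformation $B$ of such a curve, the refined limit series form a scheme $\mathcal G$ whose components have dimension at least $\dim B+\rho$. It is proper near any fiber on which all limit series are refined. Over a base along which no node is smoothed, it is the disjoint union, over the vanishing sequences at the nodes, of the products of the schemes of aspects [EH1, Thm. 3.3; LO].

3. On $\mathbf P^1$, impose ramification sequences $\beta^j$ at distinct real points, with expected dimension $0$. The scheme of such series is reduced, and it has $\dim(\bigotimes_jV_{-\beta^j})^{SL_N}$ points [MTV].

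4. On a one-pointed curve $(C,p)$, a series with vanishing sequence $a$ has $h^0(L(-a_{r-j}p))\ge j+1$. So the sequence $(d-a_{r-j})_j$ is at least $(0,2,3,4,\dots)$ in genus $1$, and at least $(0,2,4,5,\dots)$ in genus $2$. The adjusted number is therefore at least $0$, respectively $-1$. Equality forces $L=\mathcal O(dp)$, determines the series, and in genus $2$ requires $p$ to be a Weierstrass point. The same deductions hold in families. Thus in the case of equality the scheme of series is one reduced point in genus $1$, and the scheme of pairs $(p,\text{series})$ is six reduced points in genus $2$.

In the next two lemmas we allow $g=2$.

**Lemma 3.1.** *Let $\Phi$ be a smooth complete curve parametrizing stable curves of compact type with constant dual graph. Suppose that $\rho=-1$, and that the limit series on its members are all refined and form a finite reduced scheme. Then near these members $\mathcal G$ is smooth and immersed as a hypersurface, and $\Phi\cdot D$ is the number of these series.*

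*Proof.* At such a series, reducedness of $\mathcal G\times_B\Phi$ says that the map $T\mathcal G\oplus T\Phi\to TB$ is injective. By the dimension bound in (2), $\mathcal G$ is locally a smooth hypersurface of $B$ transverse to $\Phi$. It is not a boundary branch, since every such branch contains $\Phi$. By properness, $D$ is locally the sum of these hypersurfaces. ∎

Our first test curve is $\Phi_0$. Take a $\mathbf P^1$ carrying the $n$ marked points and $g-2$ elliptic tails, and attach it at a moving point of a smooth curve of genus $2$. Here and below, the special points on rational components are chosen real.

By facts 1, 3 and 4, Lemma 3.1 applies to $\Phi_0$. The rational aspect has ramification $(0,1,\dots,1)$ at the elliptic tails and $(0,1,2,\dots,2)$ at the remaining node. These correspond to the $SL_N$-modules $V$ and $V_{(2,1)}$. Therefore
$$\Phi_0\cdot D=6\dim K.\tag{5}$$

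The other test curves require control of two-pointed curves of genus $2$. The first assertion below is a case of a theorem of Farkas [F]. We give a proof that also yields the second.

**Lemma 3.2.** *Fix $r$ and $d$. Outside a closed subset of codimension at least $2$ in $\mathcal M_{2,2}$, every $g^r_d$ has adjusted number at least $-1$, and the schemes of series with $\rho=-1$ are smooth immersed hypersurfaces.*

*Proof.* Let $Z\subset\mathcal M_{2,2}$ be a prime divisor whose members carry a $g^r_d$ with negative adjusted number. Both assertions hold near any test curve $\Phi_0$, so it suffices to show that $\overline Z$ meets one of these curves.

Let $Z'$ be the closure of $Z$ in the locus of compact type. The class of $p_1-p_2$ defines a proper map from that locus to the universal principally polarized abelian surface. It has finite fibers on $\mathcal M_{2,2}$. The image of $Z'$ therefore gives a nonempty $Sp_4(\mathbf Z)$-invariant hypersurface $X$ in the universal family over the Siegel space. We claim that $X$ meets the zero section.

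Suppose not. Let $\mathcal P$ be the line bundle $\mathcal O(2\Theta)$, with $\Theta$ symmetric, rigidified along the zero section. The divisor $X$ is symmetric, and a very general fiber has Picard number $1$. So $\mathcal O(2X)$ and some power $\mathcal P^k$ agree on fibers. By the seesaw principle, $2X$ is the divisor of a unique section $\varphi$ of $\mathcal P^k$ equal to $1$ along the zero section. By uniqueness $\varphi$ is invariant, so $\varphi(\tau,z)$ is a Jacobi form of weight $0$.

For $x,y\in\mathbf Q^2$, the function $\varphi(\tau,\tau x+y)\exp(2\pi ik\,x^T\tau x)$ is holomorphic in $\tau$ and invariant under a congruence subgroup. By Koecher's principle it is a modular form of weight $0$, hence constant. Its absolute value is the canonical norm of $\varphi$. By continuity, this norm is a function of $(x,y)\in(\mathbf R/\mathbf Z)^4$ alone. It is invariant under $Sp_4(\mathbf Z)$, which has a dense orbit, so it is constant. Then $X$ is empty, a contradiction.

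A curve mapping to the zero section either lies in the boundary divisor $\delta_{0;\{1,2\}}$, or consists of two elliptic tails joined by rational components carrying both marked points. Curves of the second kind are not in $Z'$, by facts 1 and 4. So $Z'$ meets $\delta_{0;\{1,2\}}$, necessarily in a divisor. By fact 1, this divisor does not contain the general member whose genus-2 part is reducible. It therefore contains a member of some $\Phi_0$. ∎

Let $C$ be a general curve of genus $2$. Let $\Gamma\subset C\times C$ be the preimage of a general member of $|3\Theta|$ under the difference map $(p,q)\mapsto p-q$. It is smooth and misses the diagonal. The difference map has degree $2$, and each projection $\Gamma\to C$ has degree $6$.

The degree of $\Theta$ pulled back to $\Gamma$ by $xp+yq$ is a quadratic form in $(x,y)$. It takes the value $12$ at $(1,0)$, $(0,1)$ and $(1,-1)$, so it equals
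$$12(x^2+xy+y^2).\tag{6}$$

For a nonempty $S\subseteq\{1,\dots,n\}$, define a family $\Phi_S$ over $\Gamma$ as follows. At $p$, attach a $\mathbf P^1$ carrying the marked points in $S$. At $q$, attach a $\mathbf P^1$ carrying the other marked points and $g-2$ elliptic tails. A rational component with only two special points is contracted, which does not affect the count below.

**Lemma 3.3.** $\Phi_S\cdot D=12\operatorname{tr}(Y_S^2-3Y_S+3)$.

*Proof.* By Lemma 3.2, generic smoothness and Bertini's theorem, all series on the curves $(C,p,q)$ of $\Gamma$ have adjusted number at least $-1$, and those attaining $-1$ form a finite reduced scheme. So Lemma 3.1 applies.

Let $a,a'$ be the vanishing sequences of the $C$-aspect at $p,q$, and put
$$\kappa_{j+1}=j-a_j,\qquad\kappa'_{j+1}=a'_{r-j}+j+2-d\qquad(0\le j\le r).$$
The adjusted number is $-1$ exactly when $|\kappa'|-|\kappa|=3$. By fact 3, the number of choices on the side of $p$ is the multiplicity of $V_\kappa$ in $\bigotimes_{i\in S}U_i$. On the side of $q$ it is the multiplicity of the $SL_N$-module $V_{\kappa'}^*$ in the product of the other $U_u$. For $\kappa\subset\kappa'$, the product of these two numbers is the multiplicity of $M_{\kappa'/\kappa}$ in $H$.

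It remains to count the $C$-aspects. We use the determinantal formula of [ACT]. When the scheme of series with vanishing at least $a,a'$ has the expected dimension, its class pushes forward on $\Gamma\times\operatorname{Pic}^dC$ to
$$\det\Big(c_{a_j+a'_{r-i}-d+2}\big(-R\pi_*\mathcal L(-a_jp-a'_{r-i}q)\big)\Big)_{0\le i,j\le r},$$
where $\mathcal L$ is a Poincaré bundle and $\pi$ is the projection along $C$.

The indices are those of the Jacobi–Trudi determinant of $\kappa'/\kappa$. So the determinant vanishes unless $\kappa\subset\kappa'$, and otherwise it factors over the connected components of the diagram. Each factor is the same formula for a series of smaller rank, using only the rows of that component.

Put $L_c=L(cp-(d-1+c)q)$. After removing base points, we read off the factors.

* A box of content $c$ gives the divisor on which $L_c$ is effective.
* A horizontal domino gives the section $L_c=\mathcal O(q)$, and a vertical one gives $L_c=K_C(-q)$.
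* A bent shape gives the $g^1_2$, ramified at $q$ or at $p$. This is $36$ points.
* A row or column of three asks for an effective divisor of degree $-1$ or for a $g^2_3$, and gives $0$.

For a domino and a box, we thus count the points of $\Gamma$ where $kp+(1-k)q$ is linearly equivalent to an effective divisor, with $k$ as in Lemma 2.2. By (6) there are $12(k^2-k+1)$ of them.

For three isolated boxes, use $L_0$ as the coordinate on the Picard variety. The divisor of a box of content $c$ then has class $\theta+c\xi+12c^2\eta$, where $\eta$ is the class of a point of $\Gamma$ and $\xi$ has Künneth type $(1,1)$. Its cube is zero because it is pulled back from a surface. Since $\theta^2\eta=2$, this gives $\xi^2\theta=-24$. The product of the three classes is
$$24\sum c_i^2-24\sum_{i<j}c_ic_j=12\sum_{i<j}(c_i-c_j)^2.$$

In every case the count is $12\sum(y^2-3y+3)$, summed over the eigenvalues $y$ in Lemma 2.2. ∎

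*Proof of Theorem 1.2.* On $\Phi_0$, the class $\delta_{2;\emptyset}$ has degree $-2$. On $\Phi_S$, the classes $\delta_{0;S}$ and $\delta_{2;S}$ have degree $-12$. All other generators have degree $0$. So for any $\mu'$ and any symmetric $G'$, the class $X=\mu'BN+W[G']$ satisfies
$$\tfrac12\Phi_0\cdot X=2(g-2)\mu'+3\cdot1[G'],\qquad\tfrac1{12}\Phi_S\cdot X=\tfrac12\Phi_0\cdot X+(v_S^2-3v_S)[G'].\tag{7}$$

Suppose that all these numbers vanish. Taking $S=\{i\}$ and $S=\{i,j\}$ shows that $G'$ is diagonal with $G'_{ii}=3G'_{ii}/b$. As $b>3$, we get $G'=0$, and then $\mu'=0$. Thus the classes $X$ form a space of dimension $1+n+\binom n2$, on which the test curves determine $(\mu',G')$.

This space is spanned by $BN$ and the pullbacks of the classes $W(g+1)$ and $W(g+2,-1)$. The classes $BN$ and $W(g+1)$ span Logan's space for $n=1$. By [Mü], $W(g+2,-1)$ is the class of the closure of the divisor on which $(g+1)p_1-2p_2$ is effective. This is the locus of pencils of degree $g+1$ totally ramified at $p_1$ and ramified at $p_2$.

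Our space is therefore contained in the span of all the components $\overline Z$ of Brill–Noether divisors. By Logan's theorem that span has dimension $1+n+\binom n2$, so the two are equal.

Each $\overline Z$ has nonzero class in this space, so it meets a test curve, and $m_Z$ is finite by Lemma 3.1. Finally, (3), (5), (7) and Lemma 3.3 show that $D$ and $\mu BN+W[G]$ have the same degree on every test curve. They are therefore equal, and Lemma 2.3 completes the proof. ∎

**Proposition 3.4.** *If $v$ is a Weierstrass vector, then $W(v)$ is the class of a Brill–Noether divisor.*

*Proof.* Let $v_i>0$, and put $m_j=-v_j$ for $j\ne i$. Take pencils of degree $d=g+\sum m_j$, with vanishing sequence $(0,d)$ at $p_i$ and $(0,m_j+1)$ at $p_j$. Then $K$ is isomorphic to the space of $SL_2$-invariants in
$$\operatorname{Sym}^{d-1}V\otimes\bigotimes_{j\ne i}\operatorname{Sym}^{m_j}V\otimes V^{\otimes(g-1)}.$$
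As $d-1=\sum m_j+g-1$, we have $\dim K=1$ and $\nu=0$. Hence $\mu=0$ and $E=1$. The shape contributing to $Y_j$ is $(m_j+2,1)/(m_j)$, so $Y_j=-m_j$. Then $Y_i=v_i$, and $G=vv^T$. ∎

## 4. The Case of Two Points

In this section $n=2$. Semidefiniteness of $G$ does not use the integrality of Weierstrass vectors, and we need two sharper inequalities.

**Lemma 4.1.** $G_{12}\le0$.

*Proof.* Let $x$ be any of the $b$ copies of $V$. Put $A^x=\Omega_1^x$, $B^x=\Omega_2^x$ and $Z=\sum_{y\ne x}s_{xy}$. Since $A^x+B^x+Z$ is a scalar, $[B^x,Z]$ is the adjoint of $[A^x,Z]$. Therefore
$$0\le\operatorname{tr}_H\big([A^x,Z][B^x,Z]\big)=\sum_{y,z\ne x}\operatorname{tr}_H\big((A^x-A^y)s_{xy}(B^x-B^z)s_{xz}\big).$$
By (4), each term with $y=z$ equals $-2G_{12}$. It suffices to show that the other terms vanish.

Such a term is $\operatorname{tr}_H((A^x-A^y)(B^y-B^z)\gamma')$, where $\gamma'$ is a 3-cycle on $\{x,y,z\}$. For $t,t'$ in this set with $\gamma'(t)\ne t'$, cyclicity of the trace gives
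$$\operatorname{tr}_H(A^tB^{t'}\gamma')=\operatorname{tr}_H(B^{t'}A^{\gamma'(t)}\gamma')=\operatorname{tr}_H(A^{\gamma'(t)}B^{t'}\gamma').$$
Applying this with $t=t'$ and $t=\gamma'(t')$ shows that the trace is independent of $t$. So the term vanishes. ∎

**Lemma 4.2.** *For $i=1,2$ and every integer $m\ge0$, we have $\big((v_i+m)(v_i+m+1)\big)[G]\ge0$.*

*Proof.* Write $Y=Y_i$. For $m=0$, the quantity is $\operatorname{tr}(Y^2+Y)$ by (3). This is nonnegative because $Y$ has no eigenvalue in $(-1,0)$.

Now let $m\ge1$, and put
$$Q(y,e)=y^2-y+2(m+1)ye+m(m+1)e^2.$$
Since $\operatorname{tr}(YE)=\operatorname{tr}Y$, the quantity to be bounded is $\operatorname{tr}Q(Y,E)$.

Let $P_-$ and $P_+$ be the spectral projections of $Y$ for the open intervals $(-m-1,-m)$ and $(m+3,m+4)$. They have the same trace, by Lemma 2.2. It therefore suffices to prove that
$$\big(\xi,\,Q(Y,e)\xi\big)+\tfrac14(\xi,P_-\xi)-\tfrac14(\xi,P_+\xi)\ge0\tag{8}$$
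for each unit eigenvector $\xi$ of $E$, with eigenvalue $e$. Recall that $-1\le e\le1$.

*First suppose that $e\ge0$.* We check the inequality at each eigenvalue $y$ of $Y$. There is none in $(0,1)$. If $y\ge1$, then $Q\ge y^2-y$, which is nonnegative and exceeds $\frac14$ when $y>m+3$. For $y\le0$ write
$$Q(y,e)=m(m+1)\Big(e+\frac ym\Big)^2-\frac{y(y+m)}m.$$
This is nonnegative for $-m\le y\le0$. For $y<-m$ it is decreasing in $e\le1$, so
$$Q(y,e)\ge Q(y,1)=(y+m)(y+m+1).$$
The right side is at least $-\frac14$ on $(-m-1,-m)$, and is nonnegative for $y\le-m-1$. This proves (8) when $e\ge0$.

*Now suppose that $e<0$.* Put $J=(\xi,Y\xi)$, $M=(\xi,Y^2\xi)$ and $x=-(m+1)e>0$. The first term of (8) is
$$q=M-J-2xJ+m(m+1)e^2.$$
Since $(\xi,P_+\xi)\le\min(1,M/16)$, it is enough to show that $q\ge\frac14$ or $q\ge M/64$. If $J\le0$ then $q\ge M$, so assume that $J>0$.

We have $Y_T\xi=\tau\xi$, with $\tau=3-be>0$. Apply (1) to $\xi$, with coefficient $1$ at $i$, coefficient $-J/\tau$ on $T$, and coefficient $0$ at the other marked point. This gives $\|(Y-J)\xi\|^2\ge3J$, that is,
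$$M\ge J^2+3J.$$

If $x\ge\frac54$, we use $m(m+1)e^2=x^2+xe\ge x^2-x$ to obtain
$$q\ge(J-x+1)^2+x-1\ge\tfrac14.$$
If $x<\frac54$, we use $m(m+1)e^2\ge x^2/2$ and $\frac{125}{64}\ge\frac32x$ to obtain
$$q-\frac M{64}\ge\frac{63}{64}J^2+\Big(\frac{125}{64}-2x\Big)J+\frac{x^2}2\ge\frac{63}{64}J^2-\frac{xJ}2+\frac{x^2}2\ge0.\qquad∎$$

*Proof of Theorem 1.1(a).* By Theorem 1.2 and Proposition 3.4, the statement about generators amounts to showing that $G$ is a nonnegative combination of the matrices $vv^T$ of Weierstrass vectors. Put $w=1[G]=\operatorname{tr}E^2$.

If $w=0$, then $E=0$ and $Y_T=3$. Apply (1) with coefficient $1$ at $i$ and $z$ on $T$. It gives $Y_i^2+(6z-3)Y_i\ge0$ for all real $z$. So each $Y_i$ is zero, and $G=0$.

If $w>0$, the matrix $G/w$ is determined, in an affine way, by the point
$$P=\big(v_2[G]/w,\ v_2^2[G]/w\big)$$
of the plane. The Weierstrass vectors correspond to the points $(y,y^2)$ with $y$ in
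$$\Lambda=\{y\in\mathbf Z: y\le0\text{ or }y\ge b\}.$$
The set $\Lambda$ is unbounded in both directions. Hence the convex hull of these points is exactly the region on or above all the lines joining consecutive ones. So we must check that
$$\big((v_2-y)(v_2-y')\big)[G]\ge0$$
for consecutive $y,y'\in\Lambda$.

For the pair $-m-1,-m$, this is Lemma 4.2 with $i=2$. Since $v_1=b-v_2$, for the pair $b+m,b+m+1$ it is Lemma 4.2 with $i=1$. For the pair $0,b$ it is Lemma 4.1.

Extremality is proved for all $n$ in the next section. ∎

## 5. The General Case

*Proof of Corollary 1.3 and of extremality in Theorem 1.1(a).* In the coordinates $(\mu,G)$, our cone lies in the product of a half-line and the cone of positive semidefinite matrices. The points $(1,0)$ and $(0,vv^T)$ span extremal rays of this product. They belong to our cone, so they span extremal rays of it as well.

A divisor pulled back by forgetting $p_i$ has $\alpha^i=0$. Then $Y_i=0$, and the $i$th row of $G$ vanishes. If no entry of $v$ is zero, no such divisor lies on the extremal ray of $W(v)$. So $W(v)$ is not a nonnegative combination of such divisors. ∎

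*Proof of Theorem 1.1(b).* Take $r=g$, $d=2g+1$ and
$$\alpha^1=\alpha^2=(0,\dots,0,1),\qquad\alpha^3=(0,2,\dots,2),$$
with no conditions at the other points. Then $\rho=-1$ and $N=b$. As $SL_N$-modules, $U_1=U_2=V^*$ and $U_3=\operatorname{Sym}^2V$. Therefore
$$H=\operatorname{Hom}_{GL_N}\big(V\otimes V\otimes\det,\ \operatorname{Sym}^2V\otimes V^{\otimes b}\big).$$

As a representation of $\mathfrak S_b$, this is the sum of the skew Specht modules of shapes $(3,1^g)/(2)$ and $(2,2,1^{g-1})/(2)$. All its constituents are hooks. So $\nu=0$ and $E=1$, which means that
$$Y_1+Y_2+Y_3=b.$$

The shapes contributing to $Y_3$ are $(3,1,1)/(2)$ and $(2,2,1)/(2)$, once each. Thus $\dim K=2$, and $Y_3$ has eigenvalues $-2$ and $0$. By symmetry, $\operatorname{tr}Y_1=\operatorname{tr}Y_2=b+1$.

For $Y_1$ we have $\kappa=(0,\dots,0,-1)$. The weight $\kappa'=(1,1,0,\dots,0)$ occurs, because $V_{(2,1^g)}$ is a constituent of $\Lambda^2V\otimes\operatorname{Sym}^2V\otimes V^{\otimes(g-2)}$. The shape $\kappa'/\kappa$ is a vertical domino with $c=0$ together with a box of content $-b$, so it contributes the eigenvalue $b+1$. Hence $Y_1$, and likewise $Y_2$, has eigenvalues $b+1$ and $0$.

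Taking the trace of $(Y_1+Y_2)^2=(b-Y_3)^2$ now gives
$$2(b+1)^2+2G_{12}=b^2+(b+2)^2,$$
so $G_{12}=1$.

Consider the polynomial
$$\phi(v)=(v_1+v_2-b-1)^2-4v_1v_2.$$
It is nonnegative on every Weierstrass vector. This is clear if $v_1v_2\le0$. Otherwise $v_1$ and $v_2$ are both negative, and $\phi(v)\ge(v_1-v_2)^2$.

So the linear function $(\mu,G)\mapsto\phi[G]$ is nonnegative on $BN$ and on the classes of all Weierstrass vectors. On our divisor it takes the value
$$\phi[G]=\operatorname{tr}(Y_3+1)^2-4G_{12}=2-4<0.\qquad∎$$
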